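\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\B}{\mathcal B}
\newcommand{\var}{\mathbf{var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Curvature flow with critical forcing]
{A direct construction of curvature flow\\ with critical forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the plane be divided into finitely many open sets by a closed
rectifiable set of finite length, and let $u$ be a vector field of class
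$L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$. Liu and Tonegawa proved that this set
can be moved for all time, in Brakke's sense, by its curvature plus $u$, and
that it is a finite network of $W^{2,2}$ curves at almost every time. We give
a short proof which uses no existence or regularity theorem for curvature
flows. It alternates an $L^1$-penalized minimization of length with transport
by smooth vector fields.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of a family of planar networks $\Gamma(t)$
which starts from a given set $\Gamma_0$ and has normal velocity
\begin{equation}\label{law}
 v=h+u^\perp .
\end{equation}
Here $h$ is the curvature vector and $u^\perp$ is the normal part of a given
vector field
\begin{equation}\label{class}
 u\in L^\infty_{loc}([0,\infty);L^2(\R^2))\cap
 L^2_{loc}([0,\infty);W^{1,2}(\R^2)).
\end{equation}
The class \eqref{class} is critical, since parabolic rescaling does not change
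the quantity
\begin{equation}\label{c1}
 c_1(u,T):=\esssup_{0\le t\le T}\|u(\cdot,t)\|_{L^2}^2
 \int_0^T\|\nabla u(\cdot,t)\|_{L^2}^2\,dt .
\end{equation}
Liu and Tonegawa \cite[Theorem 2.3]{LT} obtained a global multi-phase solution
of \eqref{law} in the sense of Brakke \cite{Bra}. Their result is restated as
Theorem \ref{main} below, and our purpose is to prove it more simply.

The proof in \cite{LT} starts from flows with smooth forcing. These are
obtained by adding a forcing term throughout three long papers: the
construction of Kim and Tonegawa \cite{KT17}, their regularity theory for
curves \cite{KT20}, and the refinement by Stuvard and Tonegawa \cite{ST}.
A monotonicity formula and the Meyers--Ziemer inequality then give estimates
which allow a second passage to the limit. Among later works, Tashiro
\cite{Tas} proved an area-change formula for the flow of \cite{LT}, and Liu
and Tonegawa \cite{LT26} treated the two-phase problem coupled to the
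Navier--Stokes equations by a phase-field method. Without forcing, Brakke
flows have recently been obtained from two-phase minimizing movements
\cite{DS} and from a vector-valued Allen--Cahn system \cite{LaT}. We know of
no other proof of the full statement in \cite{LT}.

We next explain the present argument, which uses none of these results. As in
\cite{Bra,KT17}, a regularization step alternates with a smooth motion. Our
regularization replaces a partition $\chi$ by a minimizer $\chi'$ of
\begin{equation}\label{pen}
 \operatorname{length}(\chi')+m\|\chi'-\chi\|_{L^1},
\end{equation}
where $m$ is large. Three observations make the proof short.

First, the minimizer is a network with $120$ degree junctions and has a true
curvature vector $h$. We may therefore move it for a short time by any smooth
field which is close to $h+u$ in $L^2$. No smoothed curvature appears, so
rectifiability and integrality do not have to be recovered from one.

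Second, cutting and pasting along the level sets of a test function $\phi$
shows that the regularization increases the $\phi$-weighted length by at most
$\|\nabla\phi\|_\infty\|\chi'-\chi\|_{L^1}$. The decrease of the total length
pays for $m\|\chi'-\chi\|_{L^1}$. Hence these errors add up to $O(1/m)$,
\emph{however many steps are taken}. No lower bound on the time step is
needed, and Zorn's lemma continues the process for all time.

Third, the number of junctions is bounded by a constant times the product of
the length and $\int|h|^2$. The structure of the limit thus follows from the
Arzel\`a--Ascoli theorem on a fixed finite graph.

Apart from textbook measure theory, the only result quoted is the classical
description of almost minimizing planar partitions (Theorem \ref{static}),
which involves neither time nor $u$.

Several ideas are borrowed. The Gronwall estimate through a trace inequality
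involving $\int|h|^2$ is that of \cite[Section 3]{LT}, although we prove the
trace inequality by slicing, in the manner of Gagliardo and Ladyzhenskaya.
The two-phase version of \eqref{pen} is known from image processing \cite{CE},
and penalization was used to select regular competitors in \cite{CL}. The
junctions are counted by Serre's determinant inequality \cite{Se18} and his
idea of determinantal masses \cite{Se21}; for elementary planar versions of
the inequality see \cite{GRS,DP}. Limits of networks on a fixed graph were
studied in \cite{DPP}. The passage to the limit in Brakke's inequality follows
the usual pattern of \cite{Ilm} and \cite[Section 5]{LT}.

Section 2 fixes the notation and states the theorem. Section 3 contains the
estimates and the compactness result at a fixed time. The approximate flows
are built in Section 4, and Section 5 passes to the limit. Section 6 adds two
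remarks.

\section{Notation and main theorem}

\subsection{Notation}
We refer to \cite{Sim} for varifolds and to \cite{AFP} for $BV$ functions.
The weight of a $1$-varifold $V$ in $\R^2$ is denoted by $\|V\|$ or $\mu$, and
$\var(\Gamma,1)$ is the unit density varifold of a rectifiable set $\Gamma$.
A rectifiable varifold is determined by its weight. We write $\tau$ for its
unit tangent, defined up to sign, and $Y^\perp=Y-(Y\cdot\tau)\tau$. It has
\emph{curvature} $h\in L^2(\mu)$ if
\begin{equation}\label{fv}
 \delta V(g):=\int(\tau\otimes\tau):\nabla g\,d\mu=-\int h\cdot g\,d\mu
 \qquad\text{for } g\in C^1_c(\R^2;\R^2).
\end{equation}
In this case we set
\[
 L:=\mu(\R^2),\qquad K:=\int|h|^2\,d\mu,\qquad
 \B(V,\phi,Y):=\int\big((\nabla\phi)^\perp-\phi h\big)\cdot Y\,d\mu .
\]
For $w\in W^{1,2}(\R^2;\R^2)$ let
$a(w):=\|w\|_{L^2(\R^2)}^2\|\nabla w\|_{L^2(\R^2)}^2$.

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. A \emph{partition} is a
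map $\chi\in BV_{loc}(\R^2;\R^N)$ with values in
$\{e_1/\sqrt2,\dots,e_N/\sqrt2\}$ and with
$L(\chi):=\|\nabla\chi\|(\R^2)<\infty$. Its \emph{phases} are the sets
$E_i=\{\chi=e_i/\sqrt2\}$. Distinct values are at distance one. Hence
$\|\chi-\chi'\|_{L^1}$ is the area of $\{\chi\ne\chi'\}$, and
(see \cite[Section 4.4]{AFP})
\begin{equation}\label{per}
 \|\nabla\chi\|=\frac12\sum_{i=1}^N\|\nabla\one_{E_i}\|
 =\Ha\lfloor_{\cup_i\partial^*E_i},
\end{equation}
where $\partial^*$ denotes the reduced boundary.

\subsection{Regular networks and their motion}\label{net}
A \emph{regular network} is the image $\Gamma$, possibly empty, of a finite
graph under a continuous injection into $\R^2$ with the following properties.
Each edge is a $W^{2,2}$ curve with non-vanishing derivative. Each vertex is
either a \emph{junction}, which three half-edges leave at mutual angles of
$120$ degrees, or the base point of a \emph{loop}, that is, of a component
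which is a closed $C^1$ curve. Identifying $\R^2$ with $\mathbb C$, we have at
every vertex:
\begin{equation}\label{vertex}
 \text{the outgoing unit tangents have sum zero and equal sixth powers.}
\end{equation}
In particular, \eqref{fv} holds for $V=\var(\Gamma,1)$ with the usual
curvature vector of the edges.

A partition is \emph{regular} if $\|\nabla\chi\|=\Ha\lfloor_\Gamma$ for a
regular network $\Gamma$, and then $V,\mu,h,K$ refer to $\Gamma$. Such a $\chi$
is constant on each component of $\R^2\setminus\Gamma$ and changes its value
across each edge. Thus there are no junctions if $N=2$.

Let a regular partition be transported by the flow of a field
$X\in C_c^\infty(\R^2;\R^2)$ which vanishes near the junctions. It stays
regular, and its edges vary continuously in $W^{2,2}$. For a test function
$\phi(x,t)$, the area formula and \eqref{fv} with $g=\phi X$ give
\begin{equation}\label{transport}
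 \begin{gathered}
 \frac{dL}{dt}=-\int h_t\cdot X\,d\mu_t,\qquad
 \frac d{dt}\mu_t(\phi)=\B(V_t,\phi,X)+\mu_t(\partial_t\phi),\\
 \frac d{dt}\int_{E_i(t)}\phi\,dx=\int_{E_i(t)}\partial_t\phi\,dx
 +\int_{\partial^*E_i(t)}\phi\,X\cdot\nu_i\,d\Ha,
 \end{gathered}
\end{equation}
where $\nu_i$ is the outer unit normal.

\subsection{Main results}

\begin{assumption}\label{ass}
Let $N\ge2$ and let $E_{0,1},\dots,E_{0,N}\subset\R^2$ be disjoint non-empty
open sets. The set $\Gamma_0:=\R^2\setminus\bigcup_iE_{0,i}$ is countably
$1$-rectifiable with $\Ha(\Gamma_0)<\infty$, and $u$ satisfies \eqref{class}.
\end{assumption}

We write $M_T:=\Ha(\Gamma_0)\exp(c_1(u,T))$.

\begin{theorem}[Liu--Tonegawa]\label{main}
Under Assumption \ref{ass} there are $1$-varifolds $V_t$ and sets
$E_1(t),\dots,E_N(t)\subset\R^2$, defined for $t\ge0$, such that the following
holds for every $T>0$.

\noindent Properties of the varifolds:
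\begin{itemize}
\item[(V1)] $\|V_0\|=\Ha\lfloor_{\Gamma_0}$.
\item[(V2)] $\|V_t\|\to\|V_0\|$ as $t\downarrow0$, provided that
$\Ha(\bigcup_i(\partial E_{0,i}\setminus\partial^*E_{0,i}))=0$.
\item[(V3)] For a.e.\ $t$, $V_t$ is a finite, possibly empty, sum
$\sum_j\var(\ell_j(t),1)$ of compact connected embedded $W^{2,2}$ curves, which
need not be distinct. Wherever two curves meet, at endpoints or elsewhere,
their tangent lines form an angle of $0$, $60$ or $120$ degrees. Outside a
finite set, $V_t$ is locally a sum of ordered $W^{2,2}$ graphs
$g_1\le\dots\le g_\theta$. If $N=2$, this finite set is empty: the curves join
up into closed $W^{2,2}$ curves, and all contacts are tangential.
\item[(V4)] For a.e.\ $t$, $\delta V_t$ is bounded and absolutely continuous
with respect to $\|V_t\|$, with curvature $h_t$.
\item[(V5)] $\int_0^T\!\int|h_t|^2\,d\|V_t\|dt\le4M_T$ and
$\int_0^T\!\int|u|^2\,d\|V_t\|dt\le2M_T\sqrt{c_1(u,T)}$.
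\item[(V6)] $\|V_t\|(\R^2)\le M_T$ for $0\le t\le T$.
\item[(V7)] If $0\le t_1<t_2$ and $0\le\phi\in C^1_c(\R^2\times[0,\infty))$,
then
\[
 \|V_t\|(\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int
 (\nabla\phi-\phi h_t)\cdot(h_t+u^\perp)+\partial_t\phi\;d\|V_t\|dt .
\]
\end{itemize}
Properties of the phases, for $i=1,\dots,N$:
\begin{itemize}
\item[(E1)] $E_i(0)=E_{0,i}$.
\item[(E2)] For each $t$, the sets $E_i(t)$ are disjoint and have finite
perimeter.
\item[(E3)] For each $t$, $\|\nabla\one_{E_i(t)}\|\le\|V_t\|$ and
$\sum_i\|\nabla\one_{E_i(t)}\|\le2\|V_t\|$.
\item[(E4)] $S(i):=\{(x,t):x\in E_i(t)\}$ has finite perimeter in
$\R^2\times(0,T)$.
\item[(E5)] $|E_i(t_2)\triangle E_i(t_1)|\le\sqrt2\,M_T(t_2-t_1)^{1/2}$ for
$0\le t_1<t_2\le T$.
\item[(E6)] There is a Radon measure $\beta$ on $[0,\infty)$, independent of
$T$ and with $\beta([0,T])\le2M_T$, such that for $0\le t_1<t_2$ and
$\phi\in C^1_c(\R^2\times[0,\infty))$
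\[
 \bigg|\int_{E_i(t)}\phi\,dx\Big|_{t_1}^{t_2}
 -\int_{t_1}^{t_2}\!\!\int_{E_i(t)}\partial_t\phi\,dxdt\bigg|^2
 \le\beta([t_1,t_2])\int_{t_1}^{t_2}\|V_t\|(\phi^2)\,dt .
\]
\item[(E7)] For a.e.\ $t$ and $\Ha$-a.e.\ $x\in\bigcup_j\ell_j(t)$, the density
$\theta_t(x)$ of $\|V_t\|$ satisfies the following. If $\theta_t(x)=1$, then
$x\in\bigcup_i\partial^*E_i(t)$. If $N=2$, then $\theta_t(x)$ is odd when
$x\in\partial^*E_1(t)=\partial^*E_2(t)$ and even otherwise.
\item[(E8)] If $V_t$ has unit density for a.e.\ $t\le T$, then
$V_t=\var(\bigcup_i\partial^*E_i(t),1)$ for a.e.\ $t\le T$.
\end{itemize}
\end{theorem}

\subsection{Discussion of the statement}
The labels are those of \cite[Theorem 2.3]{LT}. Two points of comparison need
comment.
\begin{itemize}
\item[(V3)] In \cite{LT} the case $N=2$ is worded in terms of embedded closed
curves. The property proved there \cite[Proposition 5.3]{LT}, as in
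\cite[Theorem 2.3]{KT20}, is the local one stated above: there are no
junctions, and the varifold consists of ordered embedded graphs near every
point. Neither that proof nor ours prevents a closed curve from touching
itself tangentially, like a dumbbell with a collapsed neck. Global injectivity
of the closed curves is not claimed here.
\item[(V5,6)] The bounds in \cite{LT} contain an absolute constant $c$. With
$s=c\,c_1(u,T)$, they are $\Ha(\Gamma_0)$ times $4(1+se^s)$,
$4\sqrt{s(1+se^s)}\,e^{s/2}$ and $e^s$, respectively. Since $e^s\le1+se^s$,
ours imply them with $c=1$. On the curves, $u$ is understood as a trace.
\end{itemize}

\section{Key estimates for networks}

Time plays no role in this section. The first lemma is the only estimate on
the forcing that we need.

\begin{lemma}\label{trace}
Let $V$ be a compactly supported rectifiable $1$-varifold with curvature
$h\in L^2(\mu)$. Then
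\[
 \int|w|^2\,d\mu\le\big(LK\,a(w)\big)^{1/2}
 \qquad\text{for } w\in W^{1,2}(\R^2;\R^2).
\]
\end{lemma}

\begin{proof}
Let $w\in C_c^\infty$ and $q(s):=\int_\R(|w||\nabla w|)(s,y)\,dy$. Integrating
$\partial_2|w|^2$ from both ends of a vertical line gives $|w(x)|^2\le q(x_1)$.
The function $q$ has a primitive $Q$ with
$|Q|\le\frac12\int q\le\frac12a(w)^{1/2}$. As $\mu$ has compact support, we may
use $g=(Q(x_1),0)$ in \eqref{fv}, and we get
\[
 \int|w|^2\tau_1^2\,d\mu\le\int q(x_1)\tau_1^2\,d\mu=-\int h\cdot g\,d\mu
 \le\tfrac12\big(LK\,a(w)\big)^{1/2}.
\]
Add the same inequality for $\tau_2^2$. The trace of a general $w$, and the
inequality for it, are obtained by density.
\end{proof}

\begin{lemma}\label{count}
A regular network has at most $CLK$ junctions, where $C$ is an absolute
constant.
\end{lemma}

\begin{proof}
Let $\rho_\e$ be a standard radial mollifier. Put
$\sigma:=\rho_\e*(\tau\otimes\tau\,\mu)$, $\psi:=\rho_\e*(h\mu)$ and
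$H:=(LK)^{1/2}$. The matrix field $\sigma$ is smooth, compactly supported,
symmetric and positive semidefinite. By \eqref{fv},
\[
 \partial_1\sigma_{i1}+\partial_2\sigma_{i2}=\psi_i,\qquad
 \|\psi_i\|_{L^1}\le H\qquad(i=1,2).
\]
Integration over half-planes gives $\int_\R\sigma_{11}(x_1,y)\,dy\le H$ and
$\int_\R\sigma_{22}(y,x_2)\,dy\le H$. Define
\[
 \xi(x):=\int_{-\infty}^{x_2}\sigma_{11}(x_1,y)\,dy,\qquad
 \eta(x):=\int_{x_2}^\infty\sigma_{12}(x_1,y)\,dy .
\]
Then $|\xi|\le H$, and integrating the equation for $\psi_2$ over
$(-\infty,x_1)\times(x_2,\infty)$ shows that $|\eta|\le2H$. Integration by
parts gives
\[
 \int\xi\psi_2=-\int\sigma_{12}\,\partial_1\xi-\int\sigma_{11}\sigma_{22},
 \qquad
 \int\eta\psi_1=\int\eta\,\partial_1\sigma_{11}+\int\sigma_{12}^2 .
\]
When these are added, the first terms on the right cancel by Fubini's theorem.
Therefore
\begin{equation}\label{det}
 \int_{\R^2}\det\sigma\,dx\le3H^2 .
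\end{equation}

Let $p$ be a junction and let $Y$ be the union of the three tangent rays at
$p$, translated to the origin. As $\e\to0$, $\e\sigma(p+\e\,\cdot)$ converges
uniformly on $B_1$ to $\sigma_Y:=\rho_1*(\tau\otimes\tau\,\Ha\lfloor_Y)$. Hence
\[
 \int_{B_\e(p)}\det\sigma\,dx\to\kappa:=\int_{B_1}\det\sigma_Y\,dx .
\]
The number $\kappa$ does not change when $Y$ is rotated, and it is positive
because $\sigma_Y(0)$ is positive definite. Since $\det\sigma\ge0$,
\eqref{det} allows at most $3H^2/\kappa$ junctions.
\end{proof}

\begin{proposition}\label{compact}
Let $\chi^k$ be regular partitions with $\sup_k(L^k+K^k)<\infty$. Suppose that
$\chi^k\to\chi$ in $L^1_{loc}$ and $\mu^k\to\mu$ as Radon measures. Then $V^k$
converges to a varifold $V$ with weight $\mu$, and $V$ and the phases of
$\chi$ are as described in {\rm(V3)} and {\rm(E7)}. Moreover, $V$ has a normal
curvature vector $h$, we have $h^k\mu^k\to h\mu$, and
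\begin{equation}\label{lsc}
 \int\phi|h|^2\,d\mu\le\liminf_{k\to\infty}\int\phi|h^k|^2\,d\mu^k
 \qquad\text{for bounded continuous }\phi\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
A rectifiable limit is determined by $\mu$, so we may pass to subsequences.

\emph{Step 1: convergence of the edges.}
A loop has total curvature at least $2\pi$, hence length at least
$4\pi^2/K^k$. Together with Lemma \ref{count}, this bounds the number of edges.
We may thus assume that the networks are images of a single graph $G$ under
injections $f^k$. We may also assume that each component either stays bounded
or leaves every compact set, and we discard those of the second kind.

Parametrize an edge on $[0,1]$ so that $(f^k)'=l^k\tau^k$, where $l^k$ is its
length. Then
\[
 \int_0^1|(\tau^k)'|^2\,ds\le l^kK^k .
\]
Along a subsequence, $l^k\to l$, $\tau^k\to\tau$ uniformly and weakly in
$W^{1,2}$, and $f^k\to f$ uniformly on $G$. If $l>0$, the edge converges in
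$C^1$ to a $W^{2,2}$ curve with non-vanishing derivative, which can be cut into
finitely many embedded arcs. If $l=0$, we call the edge \emph{collapsed}; then
$\tau$ is constant on it. No loop collapses. It follows that $V^k$ converges to
the sum $V$ of the varifolds of the arcs. The limit tangents, including those
of the collapsed edges, satisfy \eqref{vertex}.

\emph{Step 2: the angles.}
For $x\in f(G)$, the set $f^{-1}(x)$ has finitely many components. A component
$Z$ is either an interior point of an edge or a connected union of vertices and
collapsed edges. Let $D(Z)$ be the list of unit tangents of the non-collapsed
half-edges leaving $Z$. A collapsed edge contributes opposite vectors to
\eqref{vertex} at its two ends. Hence the vectors of $D(Z)$ have sum zero and,
$Z$ being connected, equal sixth powers.

We claim that any two non-empty lists $D(Z)$, $D(Z')$ at $x$ have a common
vector. Suppose not. Neither list lies in an arc of the unit circle shorter
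than $\pi$, so they do not lie in two disjoint closed arcs. Thus there are
$v_1,v_2\in D(Z)$ and $v_1',v_2'\in D(Z')$ in the cyclic order
$v_1,v_1',v_2,v_2'$. Join short initial pieces of the half-edges of $v_1$ and
$v_2$ through $Z$, and do the same for $Z'$. This gives two disjoint paths in
$G$. For small $r$, the images under $f$ of the four pieces cross
$\partial B_r(x)$ transversally and in the same cyclic order. For large $k$,
the images of the paths under $f^k$ therefore contain two disjoint paths in
$\overline{B_r(x)}$ whose endpoints alternate on the boundary. This contradicts
the Jordan curve theorem.

By the claim, all tangents at $x$ have the same sixth power, which is the angle
condition in (V3).

\emph{Step 3: graphs and phases.}
Suppose that $x\in f(G)$ is not the image of a junction. This excludes finitely
many points, and none if $N=2$, in which case $G$ consists of loops. Then
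$f^{-1}(x)$ is a finite set, of cardinality $\theta$ say. Each $D(Z)$ is a pair
of opposite vectors, and by Step 2 it is always the same pair. In a small
square centered at $x$ with a side in this direction, the $k$-th network
consists for large $k$ of $\theta$ disjoint graphs. They converge in $C^1$ to
$W^{2,2}$ graphs $g_1\le\dots\le g_\theta$ through $x$. This completes (V3) and
shows that $\theta$ is the density of $\mu$ at $x$.

In the square, $\chi$ has a constant value $\chi^+$ above $g_\theta$ and a
constant value $\chi^-$ below $g_1$. For large $k$ these are also the values of
$\chi^k$ above and below all of its graphs. Since $\chi^k$ changes across each
graph, $\chi^+\ne\chi^-$ if $\theta=1$. If $N=2$, then $\chi^+\ne\chi^-$
exactly when $\theta$ is odd. Both regions have Lebesgue density $1/2$ at $x$,
so some phase has density $1/2$ at $x$ exactly when $\chi^+\ne\chi^-$. Up to an
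$\Ha$-null set, $\partial^*E_i$ is the set where $E_i$ has density $1/2$
\cite[Theorem 3.61]{AFP}. This proves (E7).

\emph{Step 4: the curvature.}
Integrate by parts on the limit edges. The boundary terms cancel because each
$D(Z)$ has sum zero. So \eqref{fv} holds, where $h$ is the average of the
curvature vectors of the arcs through a point, and $h$ is normal by Step 3.
From $\delta V^k\to\delta V$ we get $h^k\mu^k\to h\mu$. Finally, \eqref{lsc}
holds because its left side is the supremum of
$\int\phi\,(2h\cdot g-|g|^2)\,d\mu$ over $g\in C_c(\R^2;\R^2)$.
\end{proof}

\section{Existence of approximate flows}

We quote the following structure theorem from Cicalese, Leonardi and Maggi
\cite[Theorem 5.2]{CLM}. It is proved there under a weaker, local minimality
assumption, as a variant of the classical result for planar soap bubbles
\cite{Mor}.

\begin{theorem}\label{static}
Let $\Lambda>0$ and let $\chi$ be a partition such that
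$L(\chi)\le L(\tilde\chi)+\Lambda\|\tilde\chi-\chi\|_{L^1}$ for all partitions
$\tilde\chi$. Then $\|\nabla\chi\|=\Ha\lfloor_\Gamma$, where the closed set
$\Gamma$ is a locally finite union of embedded $C^{1,1}$ curves with curvature
at most $\Lambda$. The curves meet only at endpoints, and each endpoint is
shared by exactly three curves at angles of $120$ degrees.
\end{theorem}

Such a partition is regular. Indeed, each component of $\Gamma$ has finite
length, so it is bounded and is a regular network. Applying \eqref{fv} to it
with $g(x)=x-x_0$, where $x_0$ is one of its points, shows that its diameter is
at least $1/\Lambda$. Hence there are only finitely many components.

\begin{lemma}\label{reg}
For every partition $\chi$ and every $m>0$ there is a regular partition $\chi'$
such that, with $d:=\|\chi'-\chi\|_{L^1}$,
\[
 L(\chi')+md\le L(\chi)\qquad\text{and}\qquad
 \|\nabla\chi'\|(\phi)\le\|\nabla\chi\|(\phi)+\|\nabla\phi\|_\infty\,d
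\]
for all non-negative $\phi\in C_c^\infty(\R^2)$.
\end{lemma}

\begin{proof}
By $BV$ compactness and lower semicontinuity in $L^1_{loc}$, the functional
$L(\cdot)+m\|\cdot-\chi\|_{L^1}$ has a minimizer $\chi'$ among partitions.
Comparison with $\chi$ gives the first inequality. By the triangle inequality,
Theorem \ref{static} applies to $\chi'$ with $\Lambda=m$, so $\chi'$ is regular.

For $s>0$ let $\chi^s$ equal $\chi$ on $\{\phi>s\}$ and $\chi'$ elsewhere. For
a.e.\ $s$, the level set $\{\phi=s\}$ is smooth, it is null for
$\|\nabla\chi\|+\|\nabla\chi'\|$, and $\Ha$-almost all of its points are
Lebesgue points of $\chi$ and $\chi'$. For such $s$, the gluing formula for
$BV$ functions \cite[Theorem 3.84]{AFP} reads
\[
 L(\chi^s)=\|\nabla\chi\|(\{\phi>s\})+\|\nabla\chi'\|(\{\phi\le s\})
 +\int_{\{\phi=s\}}|\chi-\chi'|\,d\Ha .
\]
Since $\|\chi^s-\chi\|_{L^1}\le d$, minimality gives $L(\chi')\le L(\chi^s)$,
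that is,
\[
 \|\nabla\chi'\|(\{\phi>s\})\le\|\nabla\chi\|(\{\phi>s\})
 +\int_{\{\phi=s\}}|\chi-\chi'|\,d\Ha .
\]
Integrate over $s>0$ and use the coarea formula.
\end{proof}

The sets $E_{0,i}$ have finite perimeter \cite[Proposition 3.62]{AFP}. They are
the phases of a partition $\chi_0$ with
$\|\nabla\chi_0\|\le\Ha\lfloor_{\Gamma_0}$. By cutting off and mollifying $u$,
choose for each $m\in\mathbb N$ a field $u^m\in C_c^\infty(\R^2\times\R;\R^2)$
with
\[
 \int_0^m\|u^m(t)-u(t)\|_{W^{1,2}}^2\,dt\le2^{-m},\qquad
 \|u^m(t)\|_{L^2}\le\esssup_{0\le s\le t+1}\|u(s)\|_{L^2}\quad(t\ge0).
\]
The errors are summable. Hence $u^m(t)\to u(t)$ in $W^{1,2}$ for a.e.\ $t$, and
$a^*(t):=\sup_ma(u^m(t))$ is locally integrable on $[0,\infty)$. By dominated
convergence,
\begin{equation}\label{M}
 \begin{split}
 M^m(T)&:=\Big(\Ha(\Gamma_0)+\frac T{m^2}\Big)\exp\int_0^Ta(u^m(t))\,dt\\
 &\longrightarrow\ M(T):=\Ha(\Gamma_0)\exp\int_0^Ta(u(t))\,dt\ \le M_T .
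 \end{split}
\end{equation}

Fix $m$ for the rest of this section. In the next definition, $X_t$ is the
velocity and $J(t)$ is the total area changed by regularizations before time
$t$.

\begin{definition}
Let $I\subset[0,\infty)$ be an interval containing $0$. An \emph{$m$-flow} on
$I$ consists of partitions $\chi_t$ starting from $\chi_0$, fields
$X_t\in C_c^\infty(\R^2;\R^2)$, and a non-decreasing function $J:I\to\R$ with
$J(0)=0$. With $\mu_t=\|\nabla\chi_t\|$, we require the following.
\begin{itemize}
\item[(a)] All but countably many times in $I$ have a neighborhood in which
$X_t$ is a fixed field, $\chi_t$ is regular and is transported by this field as
in Section \ref{net}, and
\begin{equation}\label{close}
 \|X_t-h_t-u^m(t)\|_{L^2(\mu_t)}<1/m .
\end{equation}
\item[(b)] On compact subsets of $I$, $L(t)$ is bounded and $K(t)$ is
integrable.
\item[(c)] For $t_1<t_2$ in $I$, $\phi\in C_c^\infty(\R^2\times\R)$ and each
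phase $E_i(t)$ of $\chi_t$, writing $[\,\cdot\,]$ for the increment from $t_1$
to $t_2$,
\end{itemize}
\begin{gather}
 [L+mJ]\le-\int_{t_1}^{t_2}\!\!\int h_t\cdot X_t\,d\mu_tdt,\label{i1}\\
 [\mu_t(\phi)]\le\int_{t_1}^{t_2}\B(V_t,\phi,X_t)+\mu_t(\partial_t\phi)\,dt
 +\|\nabla\phi\|_\infty[J]\qquad\text{if }\phi\ge0,\label{i2}\\
 \bigg|\Big[\int_{E_i(t)}\phi\,dx\Big]
 -\int_{t_1}^{t_2}\!\!\int_{E_i(t)}\partial_t\phi\,dxdt\bigg|
 \le\int_{t_1}^{t_2}\!\!\int|\phi X_t|\,d\mu_tdt+\|\phi\|_\infty[J].\label{i3}
\end{gather}
\end{definition}

The integrals are finite by (b), since Lemma \ref{trace} and \eqref{close} give
\begin{equation}\label{Xh}
 \int|X_t-h_t|^2\,d\mu_t\le2\big(LK\,a(u^m)\big)^{1/2}+\frac2{m^2}
 \le\frac K2+2L\,a(u^m)+\frac2{m^2}.
\end{equation}

\begin{proposition}
Every $m$-flow on $I$ satisfies, for $T\in I$,
\begin{equation}\label{energy}
 L(T)+mJ(T)+\int_0^T\Big(\frac14K+\frac12\|X_t\|_{L^2(\mu_t)}^2\Big)dt
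 \le M^m(T).
\end{equation}
\end{proposition}

\begin{proof}
Insert $-2h\cdot X=|X-h|^2-|h|^2-|X|^2$ and \eqref{Xh} into \eqref{i1}. This
bounds the left side of \eqref{energy} by
$\Ha(\Gamma_0)+T/m^2+\int_0^Ta(u^m)L\,dt$. Now apply Gronwall's inequality.
\end{proof}

\begin{proposition}\label{exist}
There is an $m$-flow on $[0,\infty)$.
\end{proposition}

\begin{proof}
Order the $m$-flows by extension. There is one on $\{0\}$. The union of a chain
is again an $m$-flow, since a chain of intervals has a countable cofinal
subfamily. By Zorn's lemma there is a maximal $m$-flow. We show that its
interval $I$ cannot be bounded.

Suppose that $I=[0,b)$ with $b<\infty$. By \eqref{energy}, $L$ and $J$ are
bounded on $I$, and $K$ and $\|X_t\|^2_{L^2(\mu_t)}$ are integrable on $I$.
Taking the supremum in \eqref{i3} over $\phi$ with $|\phi|\le1$ which are
independent of $t\in I$, we find
\[
 |E_i(t_2)\triangle E_i(t_1)|\le\int_{t_1}^{t_2}\!\!\int|X_t|\,d\mu_tdt+[J].
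\]
Thus $\chi_t$ converges in $L^1$ to a partition $\chi_b$ as $t\uparrow b$. Put
$J(b):=J(b-)$ and $X_b:=0$. By lower semicontinuity of the total variation,
\eqref{i1}--\eqref{i3} hold for $t_2=b$ as well. This contradicts maximality.

Suppose that $I=[0,b]$. Apply Lemma \ref{reg} to $\chi_b$ to get $d$ and a
regular partition $\chi'$, with measure $\mu'$ and curvature $h'$. The
junctions form a finite, hence $\mu'$-null, set. So there is
$X\in C_c^\infty(\R^2;\R^2)$ which vanishes near them and satisfies
\[
 \|X-h'-u^m(b)\|_{L^2(\mu')}<1/m .
\]
For $b<t\le b+\delta$, let $\chi_t$ be $\chi'$ transported by the flow of $X$
for time $t-b$, and put $X_t:=X$ and $J(t):=J(b)+d$. The edges vary
continuously in $W^{2,2}$, so (a) and (b) hold if $\delta>0$ is small. The
inequalities in (c) follow from \eqref{transport} when $t_1>b$, and from
\eqref{transport} and Lemma \ref{reg} when $t_1=b$. When $t_1<b<t_2$, add the
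inequalities for $[t_1,b]$ and $[b,t_2]$. This again contradicts maximality.
\end{proof}

\section{Proof of main theorem}

For each $m$ take an $m$-flow on $[0,\infty)$, and mark its quantities with a
superscript $m$. From now on, symbols without a superscript refer to the limit.
By \eqref{M} and \eqref{energy}, $J^m(T)\to0$ for every $T$.

\begin{proposition}\label{select}
Along a subsequence, $\mu^m_t\to\mu_t$ as Radon measures and
$\chi^m_t\to\chi_t$ in $L^1_{loc}$ for every $t\ge0$, and
$\|X^m_t\|_{L^2(\mu^m_t)}^2\,dt\to\beta$ as Radon measures on $[0,\infty)$. The
limits satisfy
\begin{equation}\label{bounds}
 \|\nabla\chi_t\|\le\mu_t,\qquad\mu_t(\R^2)\le M(t),\qquad
 \beta([0,t])\le2M(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le\phi\in C_c^\infty(\R^2)$. By \eqref{i2} and \eqref{energy}, the
functions $t\mapsto\mu^m_t(\phi)$ and their positive variations are bounded on
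$[0,T]$, uniformly in $m$. Hence so are their total variations. The same holds
for $t\mapsto\int\phi\chi^m_t\,dx$ by \eqref{i3}. Take a countable family of
such $\phi$ whose span is dense in $C_0(\R^2)$ and in $L^1(\R^2)$. Helly's
theorem and a diagonal argument give a subsequence along which all these
functions converge at every $t$. The bound on $L^m(t)$ and $BV$ compactness then
give the convergence of $\mu^m_t$ and $\chi^m_t$. By \eqref{energy}, a further
subsequence yields $\beta$. The bounds \eqref{bounds} follow from
\eqref{energy}, lower semicontinuity and the continuity of $M$.
\end{proof}

By Fatou's lemma, $\int_0^T\liminf_mK^m(t)\,dt\le4M(T)$. For a.e.\ $t>0$ we can
therefore apply Proposition \ref{compact} along a subsequence which realizes
this lower limit. It shows that $\mu_t$ is the weight of a rectifiable varifold
$V_t$ satisfying (V3), (V4) and (E7), with $K(t)\le\liminf_mK^m(t)$. For the
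remaining $t>0$, let $V_t$ be any varifold with weight $\mu_t$, and put
$V_0:=\var(\Gamma_0,1)$. Tangent lines and curvature are recovered from $\mu_t$
by blow-up and differentiation of measures, so they are measurable in $(x,t)$.

Now (V1), (V6) and the first bound in (V5) hold. The second follows from Lemma
\ref{trace}:
\[
 \int_0^T\!\!\int|u|^2\,d\mu_tdt
 \le M_T^{1/2}\Big(\int_0^TK\,dt\Big)^{1/2}\Big(\int_0^Ta(u)\,dt\Big)^{1/2}
 \le2M_T\sqrt{c_1(u,T)} .
\]

\begin{proposition}
The family $V_t$ satisfies {\rm(V7)}.
\end{proposition}

\begin{proof}
By (V5), (V6) and approximation, we may assume that $\phi$ is smooth. Set
\[
 \B^m(t):=\B(V^m_t,\phi,X^m_t),\qquad\B(t):=\B(V_t,\phi,h_t+u(t)).
\]
Since $h_t$ is normal,
$\B(t)=\int(\nabla\phi-\phi h_t)\cdot(h_t+u^\perp)\,d\mu_t$. All other terms in
\eqref{i2} converge, and $\mu_0\le\|V_0\|$. It is therefore enough to prove
\begin{equation}\label{goal}
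 \limsup_{m\to\infty}\int_{t_1}^{t_2}\B^m\,dt\le\int_{t_1}^{t_2}\B\,dt .
\end{equation}

Fix $\e>0$. Write $X^m=h^m+(X^m-h^m)$ in $\B^m$ and drop the term
$-\phi|h^m|^2$. The first inequality in \eqref{Xh}, the bound on $L^m$ and
Young's inequality give
\begin{equation}\label{dom}
 \B^m\le C(1+K^m)^{3/4}(1+a^*)^{1/4}\le\frac\e2K^m+C_\e(1+a^*)
\end{equation}
a.e.\ on $[t_1,t_2]$, with constants independent of $m$ and $t$. We claim that
\begin{equation}\label{point}
 \limsup_{m\to\infty}\big(\B^m(t)-\e K^m(t)\big)\le\B(t)
 \qquad\text{for a.e. }t\in[t_1,t_2].
\end{equation}
We may assume that the left side is not $-\infty$, and we pass to a subsequence
which realizes it. By \eqref{dom}, $K^m(t)$ is bounded along this subsequence,
so Proposition \ref{compact} applies, with limit $V_t$. For
$w\in C_c^\infty(\R^2;\R^2)$ it shows that the upper limit of
\[
 \B(V^m_t,\phi,h^m_t+w)=\int-\phi|h^m_t|^2+(\nabla\phi-\phi w)\cdot h^m_t
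 +(\nabla\phi)^\perp\cdot w\;d\mu^m_t
\]
is at most $\B(V_t,\phi,h_t+w)$. By \eqref{close} and Lemma \ref{trace},
\begin{align*}
 |\B^m(t)-\B(V^m_t,\phi,h^m_t+w)|
 &\le C_t\big(m^{-1}+\|u^m(t)-w\|_{W^{1,2}}\big),\\
 |\B(t)-\B(V_t,\phi,h_t+w)|&\le C_t\|u(t)-w\|_{W^{1,2}},
\end{align*}
where $C_t$ is independent of $m$ and $w$. Letting $m\to\infty$ and then
$w\to u(t)$ in $W^{1,2}$ proves \eqref{point}.

By \eqref{dom}, the functions $\B^m-\e K^m$ have a common integrable upper
bound. Fatou's lemma, \eqref{point} and \eqref{energy} give \eqref{goal} with
the extra term $4\e M(t_2)$ on the right. Let $\e\to0$.
\end{proof}

For $t>0$ let $E_i(t)$ be the set of points at which the $i$-th phase of
$\chi_t$ has Lebesgue density one, and let $E_i(0):=E_{0,i}$. The next
proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Properties {\rm(E1)--(E8)} and {\rm(V2)} hold.
\end{proposition}

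\begin{proof}
Properties (E1)--(E3) follow from the definition, \eqref{per} and
\eqref{bounds}, and (E7) was obtained above. If $V_t$ has unit density, (E7)
gives $\|V_t\|\le\Ha\lfloor_{\cup_i\partial^*E_i(t)}$ and (E3) gives the
opposite inequality. This is (E8).

For (E6), apply the Cauchy--Schwarz inequality to the integral on the right of
\eqref{i3} and let $m\to\infty$. Here we use Proposition \ref{select},
$J^m(t_2)\to0$, and
\[
 \limsup_{m\to\infty}\int_{t_1}^{t_2}\|X^m_t\|^2_{L^2(\mu^m_t)}\,dt
 \le\beta([t_1,t_2]).
\]
The result extends to $\phi\in C^1_c$ by approximation. Taking the supremum over
$\phi$ with $|\phi|\le1$ which are independent of $t\in[t_1,t_2]$ gives (E5).

By (E5), $|E_i(t)\cap B_r(x)|$ is continuous in $(x,t)$, so $S(i)$ is a Borel
set. In $\R^2\times(0,T)$, the spatial derivatives of $\one_{S(i)}$ are finite
measures by (E3) and (V6), and the time derivative is one by (E6). This proves
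(E4).

Finally, $\Gamma_0=\bigcup_i\partial E_{0,i}$ because $\Gamma_0$ has no interior
points. Under the hypothesis of (V2) we thus have $\|V_0\|=\|\nabla\chi_0\|$.
For $0\le\phi\in C_c^1(\R^2)$, lower semicontinuity, (E5) and (E3) give
$\|V_0\|(\phi)\le\liminf_{t\downarrow0}\|V_t\|(\phi)$, while (V5)--(V7) give
$\limsup_{t\downarrow0}\|V_t\|(\phi)\le\|V_0\|(\phi)$. This proves (V2).
\end{proof}

\section{Final remarks}

\begin{itemize}
\item[(1)] The case $u=0$ was not assumed. For initial data of finite length,
the argument therefore also reproves the existence of a planar multi-phase
Brakke flow with the network structure found in \cite{KT20}. We do not claim
that the flow built here coincides with those of \cite{KT17,LT}.
\item[(2)] The fields $X_t$ vanish near the junctions. Both the motion of the
junctions and the changes of topology are left to the minimization
\eqref{pen}. Neither has to be analyzed, because only the two inequalities of
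Lemma \ref{reg} enter the proof.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bra} K.~A. Brakke, \emph{The motion of a surface by its mean
curvature}, Princeton University Press, 1978.

\bibitem{CE} T.~F. Chan and S.~Esedo\=glu, \emph{Aspects of total variation
regularized $L^1$ function approximation}, SIAM J. Appl. Math. 65 (2005),
1817--1837.

\bibitem{CL} M.~Cicalese and G.~P. Leonardi, \emph{A selection principle for the
sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206
(2012), 617--643.

\bibitem{CLM} M.~Cicalese, G.~P. Leonardi and F.~Maggi, \emph{Improved
convergence theorems for bubble clusters. I. The planar case}, Indiana Univ.
Math. J. 65 (2016), 1979--2050.

\bibitem{DS} D.~De Gennaro and S.~Stuvard, \emph{The Brakke-BV structure of flat
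flows}, arXiv:2610.15511.

\bibitem{DPP} G.~Del Nin, A.~Pluda and M.~Pozzetta, \emph{Degenerate elastic
networks}, arXiv:1909.06421.

\bibitem{DP} G.~De Philippis and A.~Pigati, \emph{Michael--Simon inequality for
anisotropic energies close to the area via multilinear Kakeya-type bounds},
preprint.

\bibitem{GRS} A.~Guerra, B.~Rai\c{t}\u{a} and M.~Schrecker, \emph{Compensation
phenomena for concentration effects via nonlinear elliptic estimates},
arXiv:2112.10657.

\bibitem{Ilm} T.~Ilmanen, \emph{Elliptic regularization and partial regularity
for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no.~520.

\bibitem{KT17} L.~Kim and Y.~Tonegawa, \emph{On the mean curvature flow of grain
boundaries}, Ann. Inst. Fourier (Grenoble) 67 (2017), 43--142.

\bibitem{KT20} L.~Kim and Y.~Tonegawa, \emph{Existence and regularity theorems
of one-dimensional Brakke flows}, Interfaces Free Bound. 22 (2020), 505--550.

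\bibitem{LaT} T.~Laux and K.~Takasao, \emph{Convergence of a vector-valued
Allen--Cahn system to Brakke's multiphase mean curvature flow},
arXiv:2608.26842.

\bibitem{LT} Y.~Liu and Y.~Tonegawa, \emph{Existence of curvature flow with
forcing in a critical Sobolev space}, Ann. Sc. Norm. Super. Pisa Cl. Sci.,
published online 2026; arXiv:2411.18284.

\bibitem{LT26} Y.~Liu and Y.~Tonegawa, \emph{The sharp interface limit of the
two-dimensional Navier--Stokes/Allen--Cahn system as a Brakke flow},
arXiv:2611.04631.

\bibitem{Mor} F.~Morgan, \emph{Soap bubbles in $\R^2$ and in surfaces}, Pacific
J. Math. 165 (1994), 347--361.

\bibitem{Se18} D.~Serre, \emph{Divergence-free positive symmetric tensors and
fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018),
1209--1234.

\bibitem{Se21} D.~Serre, \emph{Hard spheres dynamics: weak vs strong
collisions}, Arch. Ration. Mech. Anal. 240 (2021), 243--264.

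\bibitem{Sim} L.~Simon, \emph{Lectures on geometric measure theory}, Proc.
Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem{ST} S.~Stuvard and Y.~Tonegawa, \emph{On the existence of canonical
multi-phase Brakke flows}, Adv. Calc. Var. 17 (2024), 33--78.

\bibitem{Tas} K.~Tashiro, \emph{A note on generalized BV mean curvature flow
with a critical forcing term}, arXiv:2608.05760.

\end{thebibliography}
\end{document}
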